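# Friction in a Bose–Fermi counterflow to all orders in the interspecies coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the friction between a Bose–Einstein condensate and a Fermi gas in relative motion without expanding in their coupling. For a Bogoliubov condensate and a linearly responding Fermi gas with an arbitrary dynamic structure factor, we obtain the force at all times. Chevy's golden-rule formula is its lowest order. We give a min–max formula for the critical velocity $V_c$, and prove that the transferred momentum stays bounded below $V_c$ and grows exponentially above it. A constant friction is therefore only a transient. Near threshold, the growth rate scales as $(V-V_c)^{3/2}$, $(V-V_c)^{1/2}$ and $V-V_c$ for normal, weakly paired and hydrodynamic fermions. After a small velocity step across $V_c$, the force obeys scaling laws with the respective exponents $9/2$, $3/2$ and $7/2$.

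## I. Introduction

Mixtures of bosonic and fermionic superfluids flow through each other without visible damping up to a critical relative velocity [1,2]. Castin, Ferrier-Barbut and Salomon attributed this threshold to the joint creation of excitations in the two fluids [3], and Zheng and Zhai studied the related quasiparticle lifetimes [4]. Chevy then expressed the friction force in terms of the dynamic structure factor of the fermions, to second order in the Bose–Fermi coupling [5]. He found the threshold laws $(V-V_c)^{9/2}$ for an ideal Fermi gas and $(V-V_c)^{5/2}$ for a condensate of dimers.

Beyond second order, results are available for particular spectra. Two condensates, or two hydrodynamic superfluids, have a counterflow instability [6–8], which has also been studied in traps [9]. The dressing of Bogoliubov phonons by the fermions is known in mixtures at rest [10–12], and has been used to estimate a Landau velocity [13]. For moving dielectrics, Silveirinha showed that unstable modes make quantum friction grow exponentially in time [14].

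Here we solve the counterflow problem for an arbitrary fermionic spectrum, which may contain both collective modes and continua. We first derive the force to all orders, together with a necessary and sufficient criterion for friction. We then obtain the threshold laws at finite coupling. The exponent $9/2$ survives, whereas $5/2$ does not. We also treat a BCS superfluid with a nonzero gap, which lies outside both limits computed in [5].

## II. General setting

### A. Model

We set $\hbar=1$ and work at zero temperature in the frame of the fermions. The condensate moves at velocity $-\mathbf V$, with $\mathbf V$ along $z$. Its spectrum at rest is $E_q=(c_b^2q^2+\varepsilon_q^2)^{1/2}$, with $\varepsilon_q=q^2/2m_b$. We write $g$ for the Bose–Fermi coupling constant, $n_{b,f}$ for the densities, and $S(q,\omega)$ for the structure factor per unit volume of the isotropic Fermi gas.

In this notation, the force per unit volume found in [5] is

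$$
F_{\rm GR}=2\pi g^2n_b\int\frac{d^3q}{(2\pi)^3}\,q_z\,\frac{\varepsilon_q}{E_q}\,S(q,\mathbf q\cdot\mathbf V-E_q).\tag{1}
$$

It follows from the golden rule applied to

$$
H=H_f+\sum_{\mathbf q}(E_q-\mathbf q\cdot\mathbf V)\,b^\dagger_{\mathbf q}b_{\mathbf q}+\sum_{\mathbf q}X_{\mathbf q}R^\dagger_{\mathbf q},\tag{2}
$$

where, in a volume $\Omega$,

$$
X_{\mathbf q}=\frac{b^\dagger_{\mathbf q}+b_{-\mathbf q}}{\sqrt{2E_q}},\qquad
R_{\mathbf q}=g\sqrt{\frac{2n_b\varepsilon_q}{\Omega}}\int d^3r\,e^{i\mathbf q\cdot\mathbf r}\,\hat n_f(\mathbf r).
$$

We restrict the coupling to $q<\Lambda$. This cutoff is arbitrarily large and drops out of the threshold laws.

Instead of expanding in $g$, we treat the fermionic density fluctuations as Gaussian, with their exact spectrum. They are then represented by oscillators [15]:

$$
R_{\mathbf q}=\int_0^\infty d\omega\sqrt{J_q(\omega)}\,\big(c_{-\mathbf q\omega}+c^\dagger_{\mathbf q\omega}\big),\qquad J_q=2g^2n_b\varepsilon_qS(q,\omega),\tag{3}
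$$

with $H_f=\sum_{\mathbf q}\int d\omega\,\omega\,c^\dagger_{\mathbf q\omega}c_{\mathbf q\omega}$. A Dirac peak of $S$ corresponds to a single oscillator.

This model describes a definite limit. Take $\mathcal N$ independent copies of the Fermi gas, multiply $n_b$ by $\mathcal N$, and divide $g$ and the boson–boson coupling by $\mathcal N$. Then $E_q$, $J_q$ and Eq. (1) are unchanged. The cumulants of $R$ of order $n$ scale as $\mathcal N^{1-n/2}$, and the anharmonic vertices omitted from (2) are $O(\mathcal N^{-1/2})$. Equations (2) and (3) are thus the leading order in $1/\mathcal N$, to all orders in $g^2n_b$ and for any interaction between the fermions. The word "exact" below refers to this model.

The fermions enter through

$$
\Sigma_q(z)=\int_0^\infty\frac{2\omega J_q(\omega)\,d\omega}{\omega^2-z^2}=\frac{g^2n_bq^2}{m_b}\,\chi(q,z),\tag{4}
$$

where $\chi$ is their density response. We assume only the f-sum rule and the stability of the mixture at rest:

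$$
\int 2\omega J_q\,d\omega=Gq^4,\quad G=\frac{g^2n_bn_f}{m_bm_f},\qquad
\varrho^2\equiv\sup_q\frac{\Sigma_q(0)}{E_q^2}<1.\tag{5}
$$

### B. The force

Different pairs $(\mathbf q,-\mathbf q)$ are independent. We fix $q_z>0$, drop the index $\mathbf q$ when possible, and put $a=\mathbf q\cdot\mathbf V$ and $Y=\sqrt{E/2}\,(b_{-\mathbf q}-b^\dagger_{\mathbf q})$. The Heisenberg equations are

$$
(i\partial_t-a)X=Y,\qquad (i\partial_t-a)Y=E^2X+R.\tag{6}
$$

We use the transform $\tilde f(z)=-i\int_0^\infty e^{izt}f(t)\,dt$, which maps $e^{-i\omega t}$ to $1/(z-\omega)$. Solving for the oscillators gives $\tilde R=\tilde R_{\rm free}-\Sigma\tilde X$. Hence

$$
\tilde X=\frac{(z-a)X(0)+Y(0)+\tilde R_{\rm free}}{D(z)},\qquad D(z)=(z-a)^2-E^2+\Sigma(z).\tag{7}
$$

The momentum density of the bosonic excitations is

$$
P=\int_{q_z>0}\frac{d^3q}{(2\pi)^3}\,q_zN_{\mathbf q},\qquad
N_{\mathbf q}=\langle b^\dagger_{\mathbf q}b_{\mathbf q}-b^\dagger_{-\mathbf q}b_{-\mathbf q}\rangle=-\mathrm{Re}\,\langle\{X^\dagger,Y\}\rangle,\tag{8}
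$$

and the force is $F=dP/dt$.

Suppose that for $t<0$ the mixture is in stationary flow at a subcritical velocity $V_0$, for instance in its ground state at $V_0=0$. At $t=0$ the velocity is changed to $V$. Let $a_0$ and $D_0$ refer to $V_0$, and let $X_0(t)$, $Y_0(t)$ be the operators that would evolve without the step. Appendix A defines the stationary flow and shows that

$$
\langle\{X_0(t),X_0^\dagger(0)\}\rangle=\int d\omega\,\rho_0(\omega)e^{-i\omega t},\qquad
\rho_0(\omega)=\frac1\pi\left|\mathrm{Im}\frac1{D_0(\omega+i0)}\right|.\tag{9}
$$

Subtracting Eqs. (6) at the two velocities eliminates $R_{\rm free}$ and gives

$$
D\,(\tilde X-\tilde X_0)=(a-a_0)\big[(z-a)\tilde X_0+\tilde Y_0\big].
$$

A Fourier component $e^{-i\omega t}$ of $X_0$ has $Y_0=(\omega-a_0)X_0$. For $t>0$ it therefore becomes

$$
\phi_\omega(t)=\frac{i}{2\pi}\int dz\,\frac{e^{-izt}}{D(z)}\left[\frac{D_0(z)}{z-\omega}-(a-a_0)\right],\tag{10}
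$$

where the contour runs from left to right above all singularities. Inserting this in (8), we obtain

$$
\boxed{\;F(t)=\frac{d}{dt}\int_{q_z>0}\frac{d^3q}{(2\pi)^3}\,q_z\int d\omega\,\rho_0(\omega)\,\mathrm{Re}\big[\phi_\omega^*\,(a-i\partial_t)\,\phi_\omega\big].\;}\tag{11}
$$

Equation (11) is our first main result. It needs the same input as Eq. (1), namely $S(q,\omega)$, but holds at all times and for every coupling allowed by (5).

To recover Eq. (1), take $V_0=0$ and collect the terms of order $g^2t$ in $N_{\mathbf q}$.

- The zero of $D$ near $a-E$ acquires the imaginary part $\gamma=\pi\,\mathrm{sgn}(a-E)J(|a-E|)/2E$. The peak of $\rho_0$ at $\omega=-E$, of weight $1/2E$, then contributes $\gamma t$.
- The continuum $\rho_0=J(|\omega|)/(\omega^2-E^2)^2$ is resonant at $\omega=a-E$. There $|\phi_\omega|^2\to2\pi t\,(\omega^2-E^2)^2\delta(\omega-a+E)/4E^2$, which contributes $|\gamma|t$.

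The two analogous terms at $a+E$ cancel. Thus $\dot N_{\mathbf q}=\gamma+|\gamma|=\pi J(a-E)/E$, which is Eq. (1).

### C. The critical velocity

Let $\omega_q\ge0$ be the lower edge of the support of $S(q,\cdot)$, and define

$$
A_q(x)=x+\sqrt{E_q^2-\Sigma_q(x)}.\tag{12}
$$

This function is strictly concave on the closed interval where $0\le x\le\omega_q$ and $\Sigma_q(x)\le E_q^2$. Let $a_c(q)$ be its maximum on that interval, reached at $x_*$, and put $u_*=a_c-x_*$. We define

$$
\boxed{\;V_c=\inf_q v(q),\qquad v(q)=\frac1q\max_x\Big[x+\sqrt{E_q^2-\Sigma_q(x)}\Big].\;}\tag{13}
$$

Infima and suprema over wave vectors ignore sets of measure zero.

Our second main result is that $V_c$ is the exact threshold. Call an initial state *admissible* if the energy of each pair $(\mathbf q,-\mathbf q)$, evaluated with the Hamiltonian at $g=V=0$, is at most a constant times $E_q$. The stationary flows with $V_0<V_c$ are admissible, and so is the uncoupled vacuum used in the golden rule.

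**Theorem.** *Assume (5), and start from any admissible state.*

*(i) If $V<V_c$, then $P(t)$ is bounded for all times. More locally, $N_{\mathbf q}(t)$ is bounded whenever $a<a_c(q)$.*

*(ii) If $V>V_c$, then $D$ has a zero $z_{\mathbf q}$ in the upper half-plane for a set of wave vectors of positive measure. This zero is unique and simple, and*

$$
\lim_{t\to\infty}\frac{\ln P(t)}{t}=\Gamma\equiv2\sup_{\mathbf q}\mathrm{Im}\,z_{\mathbf q}>0.\tag{14}
$$

The proof, in Appendix A, requires no regularity of $S$. The time-averaged force thus tends to zero below $V_c$ and to infinity above it. On neither side is there a constant nonzero friction. The quantity that measures the damping independently of the preparation is the rate $\Gamma$.

Equation (13) also controls the error of the weak-coupling threshold $V_L=\inf_q(E_q+\omega_q)/q$ of [3]:

$$
\sqrt{1-\varrho}\;V_L\le V_c\le V_L.\tag{15}
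$$

The upper bound is immediate. For the lower one, take $x=s\omega_q$ with $s^2=1-\varrho$. Then $\Sigma(x)\le\Sigma(0)/(1-s^2)\le(1-s^2)E^2$, so $a_c\ge s(\omega_q+E)$. The lower bound is attained for two acoustic branches with equal sound velocities (Sec. IV).

### D. Modes close to threshold

We now put $\delta=V-V_c$ and let $\delta\to0^+$ at fixed $g$ and fixed $\Gamma t$. Unlike $\Gamma$, the amplitude of the force depends on the preparation. We give it for a step from $V_0\to V_c^-$ to $V$. We denote by $F_u$ the part of (11) carried by the unstable modes, since each mode with $a<a_c$ exchanges only a bounded momentum.

Suppose first that $x_*<\omega_q$. Then $A$ is analytic near $x_*$, and $D=(a-A)(a+A-2z)$ becomes

$$
D\simeq\frac{2u_*}{\sigma_q}\big[(z-x_*)^2+\gamma^2\big],\qquad \gamma^2=\sigma_q(a-a_c),\qquad\sigma_q=\frac{2}{|A_q''(x_*)|}.\tag{16}
$$

Similarly, $D_0$ has zeros at $x_*\pm\nu$, with $\nu^2=\sigma_q(a_c-a_0)$. Each gives a peak of weight $\sigma_q/4u_*\nu$ in $\rho_0$. For these peaks, Eq. (10) gives

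$$
\phi\simeq e^{-ix_*t}\big[\cosh\gamma t\mp i(\nu/\gamma)\sinh\gamma t\big].
$$

The rest of $\rho_0$ stays away from $x_*$. It excites the growing mode with an amplitude $O(\delta^{1/2})$ and is negligible. Since $a-i\partial_t\simeq u_*$ and $\gamma^2+\nu^2\simeq\sigma_qq\delta$,

$$
N_{\mathbf q}\simeq\frac{\sigma_q}{2\nu}\left[1+\sigma_qq\delta\,\frac{\sinh^2\gamma t}{\gamma^2}\right].
$$

Let $\theta$ be the angle between $\mathbf q$ and $\mathbf V$. Using $\sin\theta\,d\theta=2\nu\,d\nu/\sigma_qqV_c$, we find

$$
F_u\simeq\frac{\delta}{4\pi^2V_c}\int_{v(q)<V} dq\,q^3\sigma_q\int_{\nu_-}^{\nu_+}d\nu\,\frac{\sinh\big(2t\sqrt{\nu_+^2-\nu^2}\big)}{\sqrt{\nu_+^2-\nu^2}},\tag{17}
$$

with $\nu_-^2=\sigma_qq\,[v(q)-V_c]$ and $\nu_+^2=\sigma_qq\delta$.

This formula covers the two superfluid regimes studied below. The normal gas, which has $\omega_q=0$ at small $q$, needs a separate calculation.

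## III. BCS limit

### A. Vanishing gap

For an ideal Fermi gas with $q\ll k_F$ and $|z|\ll qv_F$, the Lindhard function is

$$
\chi\simeq\chi_F\left[1-\frac{q^2}{12k_F^2}+\frac{i\pi z}{2qv_F}\right],\qquad\chi_F=\frac{m_fk_F}{\pi^2}.
$$

We introduce $w^2=g^2n_b\chi_F/m_b$ and

$$
c^2=c_b^2-w^2,\qquad \beta=\frac1c\left(\frac1{8m_b^2}+\frac{w^2}{24k_F^2}\right),\qquad\kappa=\tan\alpha=\frac{\pi w^2}{4cv_F}.\tag{18}
$$

The static Lindhard function decreases with $q$, so the infimum in (13) is approached as $q\to0$. Thus $V_c=c$, the statically screened sound velocity known from the mixture at rest [10,11].

In the region $q\sim\theta\sim\delta^{1/2}$, $z\sim q\delta$, we have

$$
D\simeq-2cq\,\big[(1-i\kappa)z-q\delta p\big],\qquad p=1-\frac{\beta q^2+c\theta^2/2}{\delta}.
$$

The unstable modes have $p>0$ and $z_{\mathbf q}=q\delta p\,e^{i\alpha}\cos\alpha$. The growth is fastest at $\theta=0$ and $q^2=\delta/3\beta$, which gives

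$$
\Gamma\simeq\frac{2\sin2\alpha}{3\sqrt{3\beta}}\,(V-V_c)^{3/2}.\tag{19}
$$

The function $D_0$ is obtained by replacing $p$ with $p-1$. Let $z_0$ be the zero of this linear expression. Equations (9) and (10) give

$$
\rho_0\simeq\frac{|\omega|\sin2\alpha}{4\pi cq\,|\omega-z_0|^2},\qquad
\phi_\omega\simeq\frac{(\omega-z_0)e^{-i\omega t}-(z_{\mathbf q}-z_0)e^{-iz_{\mathbf q}t}}{\omega-z_{\mathbf q}}.
$$

Here $a-i\partial_t\simeq cq$. Frequencies $|\omega|\gg q\delta$ add rapidly oscillating terms, which drop out of the integrals over $\omega$ and $q$. With $\omega=yq\delta\cos\alpha$ and $T=tq\delta\cos\alpha$, we obtain, up to a time-independent term,

$$
N(p,T)=\frac{\sin2\alpha}{4\pi}\int\frac{|y|\,dy}{|y-pe^{i\alpha}|^2}\left\{\left|e^{-iyT}-\frac{e^{i\alpha}\exp(-ipe^{i\alpha}T)}{y+(1-p)e^{i\alpha}}\right|^2-1\right\}.\tag{20}
$$

Setting $q=k\sqrt{\delta/\beta}$ and $\theta\,d\theta=\delta\,|dp|/c$ gives

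$$
F_u\simeq\frac{(V-V_c)^{9/2}\cos\alpha}{4\pi^2c\,\beta^{5/2}}\int_0^1k^4dk\int_0^{1-k^2}dp\;\partial_TN(p,T),\qquad T=\frac{3\sqrt3\,k\,\Gamma t}{4\sin\alpha}.\tag{21}
$$

The exponent $9/2$ therefore holds at every coupling $w<c_b$. It multiplies a function of $\Gamma t$ and $\alpha$.

For $\alpha\to0$, the growing term of (20) consists of two Lorentzians of weight $1/2$, at $y=p$ and $y=p-1$. The cross term gives a constant and terms that oscillate rapidly with $k$. We may then replace $N$ by $e^{2p\alpha T}$, so that

$$
F_u\simeq\frac{\kappa\,(V-V_c)^{9/2}}{2\pi^2c\,\beta^{5/2}}\int_0^1k^4dk\int_0^{1-k^2}p\,dp\;e^{3\sqrt3\,kp\,\Gamma t/2}.\tag{22}
$$

For $\Gamma t\ll1$ the double integral is $4/315$. At weak coupling $\beta=c_b\xi_b^2/4$, where $\xi_b=1/\sqrt2m_bc_b$. Equation (22) then reduces to

$$
\frac{128}{315}\,\frac{g^2n_bm_f^2}{(2\pi)^3m_b\xi_b^5}\left(\frac V{c_b}-1\right)^{9/2},
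$$

which is the law of [5], including its coefficient.

### B. Small nonzero gap

Consider now a BCS superfluid with a small gap $\Delta$, at fixed $\kappa$. For $\Delta/v_F\ll q\ll k_F$ and $0\le\lambda<1$, Appendix B gives

$$
\chi(q,2\Delta\lambda)\simeq\chi_F\left[1-\frac{q^2}{12k_F^2}+\frac{\pi\Delta}{qv_F}U(\lambda)\right],\qquad
U(\lambda)=\int_0^{\pi/2}\frac{\lambda^2\sin^2\varphi\,d\varphi}{\sqrt{1-\lambda^2\sin^2\varphi}}.\tag{23}
$$

Here $U$ is the difference of the complete elliptic integrals of the first and second kind. Equation (12) becomes

$$
A_q(2\Delta\lambda)\simeq cq+\beta q^3+2\Delta\,[\lambda-\kappa U(\lambda)].
$$

The function $U$ is strictly convex, has $U'(0)=0$, and diverges at $\lambda=1$. The bracket therefore has a unique maximum $L(\kappa)>0$, at some $\lambda_*\in(0,1)$. It follows that

$$
v(q)\simeq c+\beta q^2+\frac{2L\Delta}{q},\qquad\sigma\simeq\frac{4\Delta}{\kappa U''(\lambda_*)}.
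$$

The minimum lies at $q_0=(L\Delta/\beta)^{1/3}$, inside the range of validity of (23), and $v''(q_0)=6\beta$.

Outside that range, $v(q)-c$ stays positive as $\Delta\to0$. For $q\gtrsim k_F$ this follows by taking $x=0$ in (13). For $q\lesssim\Delta/v_F$ it follows from $\Sigma(x)\le\Sigma(0)/(1-x^2/\omega_q^2)$, since $\omega_q$ is then of order $qv_F$. Hence

$$
V_c\simeq c+3\beta^{1/3}\,[L(\kappa)\Delta]^{2/3}.\tag{24}
$$

For $\kappa\to0$ we have $L\to1$, and (24) reduces to the pair-breaking threshold $\min_q(E_q+2\Delta)/q$ of [3].

In Eq. (17) we now have $\nu_-=\sqrt{3\beta\sigma q_0}\,|q-q_0|$. At fixed $\nu$, the variable $q$ covers an interval of length $2\nu/\sqrt{3\beta\sigma q_0}$. The remaining integral is elementary:

$$
\Gamma\simeq2\sqrt{\sigma q_0}\,(V-V_c)^{1/2},\qquad
F_u\simeq\frac{\sigma q_0^3\,(V-V_c)^{3/2}}{2\pi^2V_c\sqrt{3\beta}}\;\frac{\cosh\Gamma t-1}{\Gamma t}.\tag{25}
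$$

An arbitrarily small gap thus changes both exponents in the immediate vicinity of $V_c$.

The derivation of (25) uses only $x_*<\omega_q$ and a unique nondegenerate global minimum of $v(q)$ at $q_0>0$. With $3\beta$ replaced by $v''(q_0)/2$, it applies wherever these conditions hold in the BEC–BCS crossover.

## IV. Hydrodynamic limit

On the molecular side, a single branch $\omega_q=c_fq\sqrt{1+q^2\xi_f^2/2}$ exhausts the f-sum rule, so $\Sigma=Gq^4/(\omega_q^2-z^2)$. Put $x=qv_1$ and $A_q(x)-x=qv_2$. For $q\to0$, Eq. (13) requires the maximum of $v_1+v_2$ under the constraint

$$
(c_f^2-v_1^2)(c_b^2-v_2^2)=G.
$$

With a Lagrange multiplier $h$, the conditions are $c_f^2-v_1^2=2hv_1$ and $c_b^2-v_2^2=2hv_2$. Hence

$$
V_c=v_1+v_2,\qquad v_1=\sqrt{c_f^2+h^2}-h,\qquad v_2=\sqrt{c_b^2+h^2}-h,\qquad4h^2v_1v_2=G.\tag{26}
$$

As $h$ goes from $0$ to $\infty$, $4h^2v_1v_2$ increases from $0$ to $c_b^2c_f^2$. There is thus one solution for every stable mixture.

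Equation (26) is a parametric form of the threshold of Abad *et al.* [8]. For $c_b=c_f$ it gives their value $2c_b\sqrt{1-\varrho}$, which saturates (15).

Differentiating the constraint twice gives $\sigma_q\simeq\sigma'q$. Dispersion is included through $c_{b,f}^2\to c_{b,f}^2(1+q^2\xi_{b,f}^2/2)$. Since $\partial v/\partial c_f^2=1/2v_1$ and $\partial v/\partial c_b^2=1/2v_2$, the function $v(q)$ is increasing, and $v(q)\simeq V_c+\beta'q^2$. The two coefficients are

$$
\sigma'=\frac{2}{1/v_1+1/v_2+2/h},\qquad\beta'=\frac{c_f^2\xi_f^2}{4v_1}+\frac{c_b^2\xi_b^2}{4v_2}.\tag{27}
$$

At $\theta=0$, Eq. (16) gives $\gamma^2=\sigma'q^2(\delta-\beta'q^2)$. Maximizing over $q$, we find

$$
\Gamma\simeq\sqrt{\sigma'/\beta'}\,(V-V_c).\tag{28}
$$

Substituting $q=k\sqrt{\delta/\beta'}$ and $\nu=\Gamma y$ in (17) then gives

$$
F_u\simeq\frac{\sigma'\,(V-V_c)^{7/2}}{4\pi^2V_c\,\beta'^{5/2}}\,f(\Gamma t),\qquad
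f(\tau)=\int_0^1k^4dk\int_{k^2}^kdy\,\frac{\sinh\big(2\tau\sqrt{k^2-y^2}\big)}{\sqrt{k^2-y^2}}.\tag{29}
$$

The function $f$ contains no parameter. It behaves as $\tau/21$ for $\tau\ll1$. For $\tau\gg1$, Laplace's method at $k^2=y=1/2$ gives $f\simeq\sqrt\pi\,e^\tau/16\tau^{3/2}$.

At weak coupling, $\sigma'\simeq h\simeq\sqrt{G/4c_bc_f}$ is proportional to $|g|$. The rate (28) then scales as $|g|^{1/2}$ and the prefactor of (29) as $|g|$, so neither appears at any finite order in $g^2$. These laws hold for $V-V_c\ll h$. At $V-V_c\sim h$, the force scale $h\delta^{7/2}$ matches the golden-rule scale $h^2\delta^{5/2}$. The limits $g\to0$ and $V\to V_c$ therefore do not commute, and the exponent $5/2$ arises when $g\to0$ is taken first.

The single-branch form is not essential. Suppose that $\omega_q/q\to c_f$ and that, for $|\zeta|<c_f$,

$$
\chi(q,q\zeta)=\frac{n_f}{m_f(c_f^2-\zeta^2)}+q^2\chi_2(\zeta)+o(q^2).
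$$

Then Eq. (12) gives the same $\sigma'$, together with

$$
\beta'=\frac1{2v_2}\left[\frac1{4m_b^2}-\frac{g^2n_b}{m_b}\chi_2(v_1)\right].
$$

Equations (26), (28) and (29) thus also hold for a strongly correlated superfluid, provided that $\beta'>0$ and that the infimum in (13) is approached only as $q\to0$.

## V. Conclusion

The fermionic structure factor determines both the counterflow force, Eq. (11), and the critical velocity, Eq. (13), to all orders in the coupling. Whatever the fermionic spectrum, friction sets in as a dynamical instability. With $\delta=V-V_c$, the threshold laws are:

| Fermi gas | Rate $\Gamma$ | Force $F_u$ at fixed $\Gamma t$ | Golden rule [5] |
|---|---|---|---|
| Normal | $\delta^{3/2}$ | $\delta^{9/2}$ | $\delta^{9/2}$ |
| Weakly paired | $\delta^{1/2}$ | $\delta^{3/2}$ | not computed |
| Hydrodynamic | $\delta$ | $\delta^{7/2}$ | $\delta^{5/2}$ |

The rate $\Gamma$ could be measured from the growth of density fluctuations in a uniform mixture.

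Our results concern the harmonic model (2)–(3). In a real gas, anharmonic processes can round off the threshold, and they eventually saturate the growth. The growth laws apply while the depletion is small and $\Gamma$ exceeds the intrinsic damping rate of the amplified Bogoliubov modes. We have not treated the saturated regime.

## Appendix A: Proof of the theorem

Fix $\mathbf q$ with $a\ge0$. Write $n_\pm=b^\dagger_{\pm\mathbf q}b_{\pm\mathbf q}$, $c_\omega=c_{-\mathbf q\omega}$ and $d_\omega=c_{\mathbf q\omega}$. We use the notation $\|O\|^2=\langle O^\dagger O\rangle$. The letter $C$ denotes positive constants independent of $\mathbf q$ and $t$.

### 1. Boundedness below threshold

The quantity $\Pi=n_+-n_-+\int(d_\omega^\dagger d_\omega-c_\omega^\dagger c_\omega)\,d\omega$ commutes with the Hamiltonian $H_{\mathbf q}$ of the pair. For any splitting $a=x+u$, the operator

$$
K=H_{\mathbf q}+x\Pi=K_b+K_f+XR^\dagger+X^\dagger R
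$$

is therefore conserved. Here

$$
K_b=(E-u)n_++(E+u)n_-,\qquad K_f=\int\big[(\omega-x)c_\omega^\dagger c_\omega+(\omega+x)d_\omega^\dagger d_\omega\big]d\omega.
$$

Suppose that $s=a/a_c<1$, and choose $(x,u)=s(x_*,u_*)$. Since $\Sigma$ is convex in $x^2$, we have $\Sigma(x)\le s^2(E^2-u_*^2)+(1-s^2)\Sigma(0)$. Hence

$$
E^2-u^2-\Sigma(x)\ge(1-s^2)(1-\varrho^2)E^2.\tag{A1}
$$

Put $W=\int J\,d\omega$. The Cauchy–Schwarz inequality gives

$$
\|X\|^2\le\frac{\langle K_b\rangle+E}{E^2-u^2},\qquad\|R\|\le\sqrt{\Sigma(x)\langle K_f\rangle}+\sqrt W.\tag{A2}
$$

It also gives $W^2\le\int\omega J\,d\omega\int(J/\omega)\,d\omega\le Gq^4E^2/4$, so that $W\le CE^3$.

With $\mathcal E=\langle K_b+K_f\rangle+E$ and $r^2=\Sigma(x)/(E^2-u^2)$, we obtain

$$
|\langle XR^\dagger+X^\dagger R\rangle|\le2\|X\|\,\|R\|\le r\mathcal E+C\sqrt{E\mathcal E}.
$$

By (A1), $r^2\le1-(1-s^2)(1-\varrho^2)$.

Let $\mathcal E_0$ be the expression $\mathcal E$ with $x=u=0$. Because $x\le s\omega_q$ and $u\le sE$, we have $(1-s)\mathcal E_0\le\mathcal E\le2\mathcal E_0$. Therefore

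$$
C^{-1}\mathcal E_0-CE\le\langle K\rangle\le C\mathcal E_0,\tag{A3}
$$

uniformly for $s$ bounded away from 1.

An admissible state has $\mathcal E_0\le CE$ initially. Conservation of $K$ extends such a bound to all times, so $|N_{\mathbf q}|\le\mathcal E_0/E\le C$. If $V<V_c$, then $s\le V/V_c<1$ for almost every $\mathbf q$. This proves (i).

For $V_0<V_c$, we define the stationary flow as the ground state of $K$ for each pair. Comparison with the uncoupled vacuum gives $\langle K\rangle\le0$, so this state is admissible by (A3).

Since $[Y,X^\dagger]=1$, Eq. (7) shows that $[X_0(t),X_0^\dagger(0)]$ has the spectral density $-\pi^{-1}\mathrm{Im}\,D_0^{-1}$. In the ground state of $K$, the two orderings of the product have positive spectra, supported on $\omega>x$ and $\omega<x$ respectively. The spectrum of the anticommutator is thus the absolute value of that of the commutator, which is Eq. (9).

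### 2. Existence of an unstable zero

Write $z=x+iy$ with $x,y>0$, and define

$$
d\mu=2\omega J\,d\omega,\qquad M(z)=\int\frac{d\mu}{|\omega^2-z^2|^2}.
$$

Then $\mathrm{Im}\,\Sigma=2xyM>0$, so $A(z)$, defined with the principal square root, is analytic in this quadrant. With $u=\mathrm{Re}\sqrt{E^2-\Sigma}>0$,

$$
\mathrm{Im}\,A=y\,(1-xM/u).\tag{A4}
$$

If $A(z)$ is real, then $z$ is a zero of $D$ for $a=A(z)>0$. We show that for every $\epsilon>0$ there is such a point with $a<a_c+\epsilon$.

*Case $x_*<\omega_q$.* We have $A'(0)=1$, while $A'\to-\infty$ if $\Sigma$ reaches $E^2$. The maximum is therefore interior, with $A'(x_*)=0$ and $A''(x_*)<0$. For $a$ slightly above $a_c$, the equation $A(z)=a$ has a solution $z\simeq x_*+i\sqrt{\sigma_q(a-a_c)}$.

*Case $x_*=\omega_q$.* We first show that $\mathrm{Im}\,A$ takes both signs arbitrarily close to $x_*$.

- For a positive value when $\omega_q>0$, take $x$ just below $\omega_q$, where $A'>0$, and let $y\to0$. When $\omega_q=0$, fix a small $y$ and let $x\to0$ in (A4).
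- For a negative value, use the differentiation theorem for measures: for $\mu$-almost every $x$, $\liminf_{y\to0}\mu([x-y,x+y])/y>0$. Such points $x>0$ exist arbitrarily close to $\omega_q$. At these points $M(x+iy)\to\infty$ as $y\to0$. Since $u^2\le E^2+\sqrt{Gq^4M}$, the right-hand side of (A4) becomes negative.

By continuity, there are points $z_n\to x_*$ in the quadrant at which $a_n=A(z_n)$ is real. At these points $u_n=a_n-x_n=x_nM(z_n)$. The real part of $D(z_n)=0$ reads

$$
u_n^2+\frac{x_*^2-x_n^2+y_n^2}{x_n}\,u_n=E^2+y_n^2-\int\frac{(\omega^2-x_*^2)\,d\mu}{|\omega^2-z_n^2|^2}.
$$

The coefficient of $u_n$ is at least $-2|x_n-x_*|$. The integrand is nonnegative, so by Fatou's lemma the lower limit of the integral is at least $\Sigma(x_*)$. Hence $\limsup u_n\le u_*$ and $\limsup a_n\le a_c$, as claimed.

By Rouché's theorem, the unstable values of $a$ form an open set. If $V>V_c$, then $qV>a_c(q)$ for a set of $q$ of positive measure. For each such $q$, $a=qV\cos\theta$ is unstable on an open set of angles. Thus $\Gamma>0$.

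### 3. Uniqueness

We use the standard count of negative-energy directions [16]. Consider complex-number solutions of the linear equations of motion. A zero $z$ with $\mathrm{Im}\,z>0$ gives a solution proportional to $e^{-izt}$, with

$$
X=1,\qquad Y=z-a,\qquad c_\omega=\frac{\sqrt J}{z-\omega},\qquad d^*_\omega=-\frac{\sqrt J}{z+\omega}.
$$

Two such zeros, or a multiple one, would give a two-dimensional space of solutions that vanish as $t\to-\infty$. The conserved classical energy is zero on that space.

The space contains a nonzero solution with $b_{\mathbf q}(0)=0$. Take $x=0$ and $u=a$ in $K_b$ and $K_f$. For that solution at $t=0$, we have $K_b\ge2E^2|X|^2$ and $|R|^2\le\Sigma(0)K_f$. Its energy is then at least $(1-\varrho/\sqrt2)(K_b+K_f)>0$, a contradiction.

### 4. Growth rate

For an unstable zero $z$, define

$$
Z=(z-a)X+Y+\int d\omega\sqrt J\left[\frac{c_\omega}{z-\omega}+\frac{d_\omega^\dagger}{z+\omega}\right].
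$$

The oscillators obey $i\dot c_\omega=\omega c_\omega+\sqrt JX$ and $i\dot d^\dagger_\omega=-\omega d_\omega^\dagger-\sqrt JX$. Together with (6) and $D(z)=0$, these give $i\dot Z=zZ$.

The number $[Z,Z^\dagger]$ is conserved and also proportional to $e^{2t\,\mathrm{Im}z}$, so it vanishes. Since $[Z,X^\dagger]=1$ and $[X,X^\dagger]=0$, every state satisfies $2\|Z\|\,\|X\|\ge1$. In particular, $\|Z(0)\|>0$.

As in (A2), $\|Z\|^2\le C_{\mathbf q}\mathcal E_0$, with a constant that may depend on $\mathbf q$. Hence $\mathcal E_0(t)$ grows at least as fast as $e^{2t\,\mathrm{Im}z}$. By step 1, there can be no unstable zero when $a<a_c$.

Conservation of $H$ shows that $VP(t)$ equals, up to a constant, the energy density evaluated with the Hamiltonian at $V=0$. Equation (A3) with $s=0$ then gives

$$
VP(t)\ge C^{-1}\int_{q_z>0}d^3q\,\mathcal E_0(t)-C.
$$

By Fatou's lemma, $e^{-\Gamma't}P(t)\to\infty$ for every $0<\Gamma'<\Gamma$.

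For the opposite bound, note that $|\Sigma(z)|\le G\Lambda^4/(\mathrm{Im}\,z)^2$. So $\Gamma$ is finite, and the functions $D$ form a normal family in the upper half-plane. On the line $\mathrm{Im}\,z=\Gamma/2+\epsilon$ they equal $(z-a)^2+O(1)$ uniformly.

It follows that $|D|\ge C^{-1}(1+|z|^2)$ on this line for almost every $\mathbf q$. Otherwise a limit of these functions would vanish on the line, and Hurwitz's theorem would give zeros with $\mathrm{Im}\,z>\Gamma/2$.

The inverse transform of $1/D$ is therefore $O(e^{(\Gamma/2+\epsilon)t})$. By its equation of motion, so are its first two derivatives. Equations (7), (8) and (A2) give $|N_{\mathbf q}|\le Ce^{(\Gamma+2\epsilon)t}/E_q$, which is integrable over $q<\Lambda$. This proves (14). ∎

## Appendix B: Density response of the weakly paired Fermi gas

We use the gauge-invariant BCS response of [17]. Let $\xi_\pm$ be the kinetic energies at $\mathbf k\pm\mathbf q/2$, measured from the chemical potential, and let $e_\pm=(\xi_\pm^2+\Delta^2)^{1/2}$. Define

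$$
\mathcal I[f]=\int\frac{d^3k}{(2\pi)^3}\,\frac{(e_++e_-)\,f}{e_+e_-\,[(e_++e_-)^2-z^2]}.
$$

The response is the sum of a quasiparticle term $\chi_0=\mathcal I[e_+e_--\xi_+\xi_-+\Delta^2]$ and a collective term. The absorptive part of $\chi_0$ in the present regime is known from ultrasonic attenuation in superconductors [18]. We need its value below the gap.

At $z=0$, the integrand of $\chi_0$ equals $(\xi_+/e_+-\xi_-/e_-)/(\xi_+-\xi_-)$. Thus $\chi_0(q,0)$ is the Lindhard function averaged over shifts $\eta$ of the chemical potential, with the even weight $\Delta^2/[2(\eta^2+\Delta^2)^{3/2}]$. For $q\ll k_F$, its relative deviation from the ideal-gas value is $O[(\Delta/E_F)^2\ln(E_F/\Delta)]$.

For the difference $\chi_0(q,z)-\chi_0(q,0)$, we use the measure $m_f^2\,d\xi_+d\xi_-/4\pi^2q$. The integrals can be extended to the whole plane with a relative error $O(\Delta/qv_F)$. Put $\xi_\pm=\Delta\sinh(r\pm s)$ and $z=2\Delta\lambda$. Then

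$$
e_++e_-=2\Delta\cosh r\cosh s,\qquad e_+e_--\xi_+\xi_-+\Delta^2=2\Delta^2\cosh^2s,\qquad\frac{d\xi_+d\xi_-}{e_+e_-}=2\,dr\,ds.
$$

This gives

$$
\begin{aligned}
\chi_0(q,z)-\chi_0(q,0)&\simeq\frac{m_f^2\Delta\lambda^2}{2\pi^2q}\iint\frac{\cosh s\;dr\,ds}{\cosh r\,(\cosh^2r\cosh^2s-\lambda^2)}\\
&=\frac{m_f^2\Delta\lambda^2}{2\pi q}\int\frac{dr}{\cosh^2r\,\sqrt{\cosh^2r-\lambda^2}}=\frac{m_f^2\Delta}{\pi q}\,U(\lambda),
\end{aligned}
$$

where the last step uses $\sin\varphi=1/\cosh r$.

The collective term is a quadratic form in the couplings of the density to the phase and to the modulus of the gap. At fixed $\lambda<1$, these couplings are

$$
z\Delta\,\mathcal I[1]=O\!\left(\frac{\chi_F\Delta}{qv_F}\right),\qquad\Delta\,\mathcal I[\xi_++\xi_-]=O\!\left(\frac{\chi_F\Delta}{E_F}\ln\frac{E_F}\Delta\right).
$$

The second is small because it is odd under particle–hole exchange.

The matrix of the form is the inverse of the pair kernel. By the gap equation, the diagonal elements of that kernel are proportional to $\mathcal I[(\xi_+-\xi_-)^2-z^2]$ and $\mathcal I[(\xi_+-\xi_-)^2+4\Delta^2-z^2]$. Both behave as $2\chi_F\ln(qv_F/\Delta)$. The off-diagonal element is particle–hole odd, and vanishes with $\Delta/E_F$.

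The kernel is therefore invertible in this range, so there is no collective pole at fixed $\lambda<1$. Up to logarithms, the collective term is of order $\chi_F(\Delta/qv_F)^2$. It is negligible compared with the terms retained, which establishes Eq. (23).
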